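# A short proof that self-dual and LCD dihedral codes are asymptotically good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Lin proved that over every finite field there are long dihedral codes of rate 1/2 and relative distance greater than $\delta$ whenever $h_q(\delta)<1/4$. These codes are self-dual for even $q$ and LCD for odd $q$. We give one short, elementary proof of both results, with the same constant. A one-line linear identity replaces the structure theory of the group algebra. Fan and Lin state a third result, on maximal self-orthogonal codes. We show that, as stated, it is false for $q\equiv1\pmod 4$, and that even without maximality it would imply that cyclic codes are asymptotically good. We then prove a corrected version.

## 1. Introduction

Let $F$ be the field with $q$ elements. A *dihedral code* of length $2n$ is a left ideal of $FG$, where
$$G=\langle u,v\mid u^n=v^2=1,\ vuv=u^{-1}\rangle .$$
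Write $\Delta(C)$ for the minimum distance of a code $C$ divided by its length. For the standard inner product, $C$ is *self-orthogonal* if $C\subseteq C^\perp$, *self-dual* if $C=C^\perp$, and *LCD* if $C\cap C^\perp=0$. As in [6], a self-orthogonal code is *maximal* if no code properly containing it is self-orthogonal.

Throughout, fix $0<\delta<1-1/q$ such that
$$h:=h_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)<\tfrac14 .$$

**Theorem A** (Fan–Lin [6, Theorems 1.1 and 1.2(2)]). *There are dihedral codes over $F$ of arbitrarily large length, with rate $1/2$ and $\Delta>\delta$, that are self-dual if $q$ is even and LCD if $q$ is odd.*

### Previous proofs

Bazzi and Mitter [2] proved that binary dihedral codes are asymptotically good. Fan and Lin [6] extended their method to obtain Theorem A; see also the survey [7]. The proof in [6] uses:

- the decomposition of $FG$ into matrix algebras, with separate treatment of two types of blocks;
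- a count of simple left ideals and of orbits in these algebras;
- an entropy bound for balanced codes;
- for odd $q$, the Hasse–Odoni theorem on the parity of the order of $q$ modulo primes.

Alahmadi, Özdemir and Solé [1] observed that self-dual double circulant codes in characteristic 2 are dihedral. This leads to a short argument for even $q$, but it needs Artin's primitive root conjecture and a nonsquare $q$. Lin and Fan [8] treat self-dual quasi-cyclic codes of index 2 unconditionally, again using a decomposition by idempotents and the bound for balanced codes.

### What is new

The main contribution is the proof of Theorem A in Section 2. It is unconditional, treats all $q$ at once, and uses none of the four ingredients above. Beyond linear algebra, it needs only the degrees of the irreducible factors of $X^n-1$ and Euler's theorem that $\sum_p1/p$ diverges.

We use double circulant codes $\{(x,ax)\}$, as in [1], and write $a=b/\bar b$, as in Hilbert's Theorem 90. The condition that a given word lies in the code is then *linear* in $b$. The key step is identity (3) below, which bounds the rank of this condition directly. The surrounding first-moment argument is in the tradition of [4, 2].

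### The remaining assertion of [6]

Theorem 1.2(1) of [6] states:

> $(\ast)$ For odd $q$ there are maximal self-orthogonal dihedral codes with length tending to infinity, rate tending to $1/2$, and $\Delta>\delta$.

Fan and Leng [5] pointed out that the auxiliary result on which it rests, Theorem 4.5(1) of [6], is false, and gave a corrected form of that result. **We do not prove $(\ast)$, because it is false as stated.**

**Theorem B.** *Let $q$ be odd.*

1. *If $q\equiv1\pmod4$, no dihedral code over $F$ is maximal self-orthogonal.*
2. *Self-orthogonal dihedral codes with length tending to infinity, rate tending to $1/2$ and $\Delta>\delta$ exist if and only if self-orthogonal cyclic codes with length tending to infinity, rate tending to $1/2$ and $\Delta>2\delta$ exist.*

One might restrict $(\ast)$ to $q\equiv3\pmod 4$, or read "maximal" as "maximal among dihedral codes", or drop maximality. By part 2, each of these variants would settle the long-standing open question of whether cyclic codes are asymptotically good [9]. We neither prove nor refute these variants.

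I have not seen Theorem B stated before. For $\gcd(n,q)=1$, the structure behind it is implicit in the known descriptions of duals of dihedral codes [3, 12].

Assertion $(\ast)$ becomes true if the reflection $v$ acts with a sign. We prove this as Theorem C in Section 4.

## 2. Proof of Theorem A

### The codes

Let $R=F[X]/(X^n-1)$, and identify its elements with their coefficient vectors. Put $\bar x(X)=x(X^{-1})$. Identify $(x,y)\in R^2$ with $x(u)+y(u)v\in FG$. Then
$$u\cdot(x,y)=(Xx,Xy),\qquad v\cdot(x,y)=(\bar y,\bar x),\tag{1}$$
and
$$\langle(x,y),(x',y')\rangle=\text{the constant coefficient of }\ x\overline{x'}+y\overline{y'}.\tag{2}$$

For $a\in R$, let
$$C(a)=\{(x,ax):x\in R\}.$$
This code has rate $1/2$ and is invariant under $u$.

Suppose that $a\bar a=1$. Then $v\cdot(x,ax)=(z,az)$ with $z=\bar a\bar x$, so $C(a)$ is dihedral. By (2),
$$\langle(x,ax),(x',ax')\rangle=2\langle x,x'\rangle .$$
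This form is zero for even $q$ and nondegenerate for odd $q$. So $C(a)$ is self-dual for even $q$ and LCD for odd $q$.

Every $a=b/\bar b$, with $b$ a unit of $R$, satisfies $a\bar a=1$. It remains to find, for infinitely many $n$, a unit $b$ with $\Delta(C(b/\bar b))>\delta$.

### The lengths

For a prime $n\nmid 2q$, let $d$ be the order of $q$ modulo $n$. Call $n$ *admissible* if $n\le d^3$.

There are infinitely many admissible primes. Indeed, the primes with a given $d$ divide $q^d-1$, so there are at most $d\log_2q$ of them. The reciprocals of the primes with $n>d^3$ therefore sum to at most $\sum_d d^{-2}\log_2q<\infty$, while the sum over all primes diverges. (Compare [2, Lemma 2.6].)

For the rest of this section $n$ is admissible. Then $X^n-1$ is the product of $X-1$ and $(n-1)/d$ distinct irreducible polynomials of degree $d$.

### Two estimates

**Lemma 1.** *Fix $x,y\in R$ and let $k=\dim_F Rx$. For uniformly random $b\in R$,*
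$$\Pr[\,bx=\bar by\,]\le q^{(1-k)/2}.$$

*Proof.* The map $L(b)=bx-\bar by$ is $F$-linear, and
$$X\,L(Xb)-L(b)=(X^2-1)\,bx.\tag{3}$$
Hence $(X^2-1)Rx\subseteq X\operatorname{im}L+\operatorname{im}L$. Since $n$ is odd, $X^2-1$ annihilates only the multiples of the all-one vector, so $(X^2-1)Rx$ has dimension at least $k-1$. Thus $2\operatorname{rank}L\ge k-1$. The probability in question is $q^{-\operatorname{rank}L}$. ∎

Call a nonzero pair $(x,y)\in R^2$ *light* if its Hamming weight is at most $2\delta n$.

We use the standard fact that $F^N$ has at most $q^{Nh}$ words of weight at most $\delta N$. To see it, let each coordinate independently be $0$ with probability $1-\delta$ and uniformly nonzero otherwise. Each such word then has probability at least $q^{-Nh}$.

The next lemma is an elementary substitute for the bound on balanced codes [10, 2].

**Lemma 2.** *Let $g\mid X^n-1$ have degree $k\ge1$. At most $nq^{2kh}$ light pairs satisfy $gx=gy=0$.*

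*Proof.* The equation $gx=0$ is a linear recurrence of order $k$ for the coefficients of $x$. So $(x,y)$ is determined by the $2k$ entries that $x$ and $y$ have in any one window of $k$ cyclically consecutive positions. For a light pair, the average weight of these entries over the $n$ windows is at most $2\delta k$. Some window therefore has weight at most $2\delta k$. There are $n$ choices for that window and at most $q^{2kh}$ for its entries. ∎

### The union bound

Theorem A follows from the case $c=1$ of the next proposition. Other values of $c$ are used only in Section 4.

**Proposition 3.** *Let $n\to\infty$ through admissible primes, and for each $n$ fix a unit $c\in R$. The proportion of units $b\in R$ with $\Delta(C(cb/\bar b))>\delta$ tends to $1$.*

*Proof.* Call $b\in R$ *bad* if it is a unit and $C(cb/\bar b)$ contains a light pair $(x,y)$. Such a pair satisfies $b(cx)=\bar by$. Let $g\mid X^n-1$ be the monic polynomial of least degree with $gx=0$. Then $gy=0$ and $\dim R(cx)=\dim Rx=\deg g$. Also $g\nmid X-1$, since otherwise $x$ and $y$ would be nonzero multiples of the all-one vector, of total weight $2n$.

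Choose $b$ uniformly from all of $R$, and put $\varepsilon=\frac12-2h>0$. Summing over $g$ and applying Lemmas 1 and 2 gives
$$\Pr[b\text{ is bad}]\ \le\sum_{\substack{g\mid X^n-1\\ g\nmid X-1}} n\sqrt q\;q^{-\varepsilon\deg g}\ \le\ 2n\sqrt q\,\Big((1+q^{-\varepsilon d})^{n}-1\Big).$$
Since $d\ge n^{1/3}$, the right side is $O(n^2q^{-\varepsilon d})$ and tends to $0$.

On the other hand, $b$ is a unit unless an irreducible factor of $X^n-1$ divides it. So
$$\Pr[b\text{ is a unit}]\ge1-q^{-1}-nq^{-d}\ge\tfrac12-o(1).$$
The proportion of bad elements among the units therefore tends to $0$. ∎

This completes the proof of Theorem A.

## 3. Proof of Theorem B

In this section $q$ is odd and $n$ is arbitrary. We do not assume $\gcd(n,q)=1$.

**Lemma 4.** *Let $C\subseteq R^2$ be a self-orthogonal dihedral code, and let $P$ be its projection to the first factor. Then $P$ is a self-orthogonal cyclic code, $\dim P<n/2$, and the second projection of $C$ is $\bar P$.*

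*Proof.* By (1), $C$ is an $R$-module, $P$ is an ideal, and the second projection is $\bar P$. Each $(x,y)\in C$ is orthogonal to all the codewords $X^j(\bar y,\bar x)$. By (2), every coefficient of $2xy$ vanishes. Since $q$ is odd,
$$xy=0\qquad\text{for all }(x,y)\in C.\tag{4}$$

Write $P=Rp$ with $p\mid X^n-1$, and choose $(p,y_0)\in C$. Given any $(rp,y)\in C$, we also have
$$(rp,y)+(1-r)(p,y_0)=(p,\ y+(1-r)y_0)\in C.$$
Applying (4) to this word and to $(p,y_0)$ gives $py=0$. Hence $P\bar P=0$. So $P$ is self-orthogonal, and $\dim P\le n/2$.

Suppose $\dim P=n/2$. Then $p$ and its reciprocal polynomial $p^*$ both have degree $n/2$. Since $p\bar p=0$ in $R$, the product $pp^*$ is a nonzero scalar multiple of $X^n-1$. The root $1$ has even multiplicity in $pp^*$. Its multiplicity in $X^n-1$ is a power of the characteristic, possibly $1$, and is therefore odd. This is a contradiction. ∎

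*Proof of part 1.* By Lemma 4, every self-orthogonal dihedral code has dimension less than $n$. (This also follows from Willems [13].)

If $q\equiv1\pmod4$, choose $i\in F$ with $i^2=-1$. Then $\{(x,ix):x\in F^n\}$ is self-orthogonal of dimension $n$. By Witt's theorem [11, Ch. IV], all maximal self-orthogonal subspaces for a nondegenerate symmetric form in odd characteristic have the same dimension. So every maximal self-orthogonal code in $F^{2n}$ has dimension $n$, and none is dihedral. ∎

*Proof of part 2.* Let $C$ be a self-orthogonal dihedral code of rate $\rho>1/4$, and put $K=\{x:(x,0)\in C\}$. This is a cyclic code contained in $P$, so it is self-orthogonal. By Lemma 4,
$$\dim K=\dim C-\dim\bar P>(2\rho-\tfrac12)n .$$
Also $\Delta(K)\ge2\Delta(C)$, since $K\times0\subseteq C$ and $K$ has half the length. As $\rho\to1/2$, the rate of $K$ tends to $1/2$.

Conversely, let $K$ be a nonzero self-orthogonal cyclic code. By (1) and (2), $K\times\bar K$ is a self-orthogonal dihedral code. It has the same rate as $K$ and half its relative distance. ∎

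## 4. A corrected form of $(\ast)$

A subspace of $R^2$ is *consta-dihedral* [1, 5] if it is invariant under $(x,y)\mapsto(Xx,Xy)$ and $(x,y)\mapsto(-\bar y,\bar x)$. This differs from (1) by one sign.

**Theorem C.** *Let $q$ be odd. For every sufficiently large admissible prime $n$ there is a maximal self-orthogonal consta-dihedral code of length $2n$ with $\Delta>\delta$. Its dimension is $n$ if $q\equiv1\pmod4$, and $n-1$ if $q\equiv3\pmod4$.*

For $q\equiv1\pmod 4$, the asymptotic goodness of these codes is due to Fan and Leng [5]. Good self-orthogonal codes of index 2 for all $q$ appear in [7]. Here both cases follow from Proposition 3.

*Proof.* Let $\Phi=1+X+\dots+X^{n-1}$ and $A=F[X]/(\Phi)$. Then $R\cong F\times A$, and the bar map respects this product.

We first find $c_1\in A$ with $c_1\bar c_1=-1$. The element $\theta=X-X^{-1}$ is a unit of $A$, because $\Phi(\pm1)\neq0$, and $\bar\theta=-\theta$. The subring $S$ of $A$ fixed by the bar map is finite and has no nonzero nilpotents, so it is a product of finite fields. It contains $\theta^2$ as a unit. In a factor field of order $Q$, the expressions $s^2+1$ and $\theta^2t^2$ each take $(Q+1)/2$ values, so they have a value in common. Hence there are $s,t\in S$ with $s^2-\theta^2t^2=-1$. Take $c_1=s+t\theta$.

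Now define a unit $c$ and an ideal $I=\bar I$ of $R$:

- if $q\equiv1\pmod4$, let $c=(\sqrt{-1},c_1)$ and $I=R$;
- if $q\equiv3\pmod4$, let $c=(1,c_1)$ and $I=0\times A=(X-1)R$.

For large $n$, Proposition 3 gives $a=cb/\bar b$ with $\Delta(C(a))>\delta$. Since $a\bar a=c\bar c$, we have $a\bar ax=-x$ for all $x\in I$. Put
$$M=\{(x,ax):x\in I\}\subseteq C(a).$$
Then $M$ has the stated dimension and $\Delta(M)>\delta$. It is self-orthogonal by (2). It is consta-dihedral because $(-\bar a\bar x,\bar x)=(z,az)$ with $z=-\bar a\bar x\in I$.

If $q\equiv1\pmod4$, then $M$ is self-dual, hence maximal.

If $q\equiv3\pmod4$, the plane $E=\{(\lambda\Phi,\mu\Phi):\lambda,\mu\in F\}$ is orthogonal to $M$. Each nonzero $e\in E$ has $\langle e,e\rangle=n(\lambda^2+\mu^2)\ne0$, since $-1$ is not a square in $F$. Comparing dimensions gives $M^\perp=M\oplus E$. So every $w\in M^\perp$ with $\langle w,w\rangle=0$ lies in $M$, and $M$ is maximal. ∎

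The codes in Theorems A and C are quasi-cyclic of index 2. Together they therefore prove all of Corollary 1.3 of [6], including the part that was deduced there from $(\ast)$.
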